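\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\con}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\p}{\mathbb{P}}
\newcommand{\fii}{\varphi}
\newcommand{\nec}{\square}
\newcommand{\pos}{\lozenge}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\GBc}{\mathrm{GBc}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\slo}{sl}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}

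\title[Modal logic of class forcing]{The modal logic of class forcing\\ and of outer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Read $\nec\fii$ as ``$\fii$ holds after every tame class forcing'', where $\fii$ is a sentence of G\"odel--Bernays set theory $\GBC$. We show that if $\ZFC$ is consistent, then the $\GBC$-provable principles of this modality form exactly the logic $\mathsf{S4}$, whereas set forcing is known to give $\mathsf{S4.2}$. The same holds for arbitrary outer models with the same ordinals. The proof uses walks on ordinals to attach to each model an interval, which no extension can enlarge and which class forcing can narrow at will. We also give versions for Kelley--Morse set theory and for models of $\ZFC$ with their definable classes.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

This paper belongs to the study of the \emph{modal logic of forcing}, which began with the theorem of Hamkins and L\"owe \cite{MLF} that the provable principles of set forcing are those of $\mathsf{S4.2}$. They also raised the corresponding problem for class forcing and for arbitrary extensions. These modalities call for a richer language than that of $\ZFC$, and we treat them in the language of sets and classes. We show that in both cases the answer is $\mathsf{S4}$.

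Several neighbouring modalities have been studied. Restricted classes of set forcing are the subject of \cite{StC} and \cite{Yaar}; see \cite{Xiao} for the connection with intermediate logics. Symmetric extensions give $\mathsf{S4.2}$ \cite{BL}, and inner models give a proper extension of $\mathsf{S4.2}$ \cite{IL}. Class forcing is known to be less well behaved. Friedman \cite{Friedman} gives two tame forcings over $L$ whose generics cannot coexist, and Barton and Williams \cite{BW} obtain failures of the axiom $.2$ when classes are added to a fixed universe of sets. The logic $\mathsf{S4}$ itself was obtained for top-extensions by Hamkins and Woodin \cite{HWo} and for end-extensions by Hamkins and Williams \cite{HWi}. Those arguments add ordinals and rely on ill-founded extensions. Here the ordinals stay fixed, and the proof applies in particular to the minimal transitive model.

Our starting point is an idea of Ya'ar \cite{Yaar}: a control statement which a single forcing may exhaust can still be used in a labeling, provided that the models in which it is exhausted are sent to the top cluster of the frame. In the rest of this section we fix the framework, define a new control statement, the \emph{vise}, and adapt that idea to frames with many maximal clusters (theorem \ref{thm:labeling}). Section \ref{sec:odometers} develops the combinatorics and the class forcing from which a vise is made. In section \ref{sec:control} we construct the ground model and prove the main theorem (theorem \ref{thm:main}). The last section contains the two variants and some questions.

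For modal logic we follow \cite{CZ}. The logic $\mathsf{S4}$ is the normal modal logic with axioms $\nec p\to p$ and $\nec p\to\nec\nec p$. A \emph{frame} will always be a preorder with a distinguished \emph{root}, which lies below every point. Its \emph{clusters} are the classes of the relation $x\le y\le x$. We need the following classical fact.

\begin{thm}[see \cite{CZ}]\label{thm:fmp}
Every formula outside $\mathsf{S4}$ fails at the root of a Kripke model on a finite frame.
\end{thm}

For a set or class $X$ of ordinals, $\acc(X)$ consists of the nonzero $\beta<\sup X$ with $\sup(X\cap\beta)=\beta$. An \emph{unbounded class} is a proper class of ordinals. Limit ordinals are nonzero.

\subsection{The modal logic of class forcing}

We write $\GBc$ for G\"odel--Bernays set theory with the axiom of choice for sets, and $\GBC$ for the theory with global choice. A model of $\ZFC$ together with its parametrically definable classes is a model of $\GBc$. Our models are countable and need not be well-founded. A \emph{sentence} may quantify over sets and classes, and has no parameters.

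\begin{defn}
Let $M,N$ be models of $\GBc$. We call $N$ an \emph{outer model} of $M$ if the sets of $M$ form a transitive part of the sets of $N$, the ordinals are the same, and every class of $M$ is a class of $N$. A \emph{multiverse} is a collection of models of $\GBc$ with a reflexive and transitive relation $\sqsubseteq$, such that $N$ is an outer model of $M$ whenever $M\sqsubseteq N$.

In a multiverse, $M\vDash\nec\fii$ means that $N\vDash\fii$ for all $N\sqsupseteq M$, and $\pos$ is the dual operator. A propositional modal formula is \emph{valid at} $M$ if it holds in $M$ under every substitution of sentences for its variables.
\end{defn}

We use the basic theory of class forcing as in \cite[chapter 2]{Friedman} and \cite{HKS,Antos}. The \emph{tame} forcings are those which preserve the axioms. They satisfy the forcing theorem, include all set forcings, and are closed under two-step iteration. Call a class forcing \emph{distributive} if every set-indexed sequence of dense open classes has dense intersection. Such a forcing is tame and adds no sets.

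For every sentence $\fii$, the assertion that every tame forcing forces $\fii$ is again a sentence. Taking it as the meaning of $\nec\fii$, we define the \emph{$\GBC$-provable principles of class forcing} to be the modal formulas all of whose substitution instances are theorems of $\GBC$. They can also be described by a multiverse. Let a \emph{class forcing extension} be the result of finitely many successive extensions by tame forcing, each filter meeting all the dense collections definable over the preceding model. (Definitions with class quantifiers are included, so that the truth lemma holds for all sentences.) By closure under iteration, a sentence holds in some class forcing extension iff it is forced by a condition of some tame forcing. So the provable principles are the formulas valid at every model in the multiverse of models of $\GBC$ under class forcing extension. Theorem \ref{thm:general} will apply equally if filters are only required to meet dense classes.

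\subsubsection{Lower bounds}
Since $\sqsubseteq$ is reflexive and transitive, $\mathsf{S4}$ is valid at every model of every multiverse.

\subsubsection{Upper bounds}
Fix a multiverse and a model $W$ in it.

\begin{defn}[\cite{StC}]
A \emph{labeling} of a finite frame $\langle F,\le\rangle$ over $W$ is a family of sentences $\Phi_w$, $w\in F$, such that:
\begin{enumerate}
\item every $M\sqsupseteq W$ satisfies exactly one $\Phi_w$;
\item if $M\sqsupseteq W$ satisfies $\Phi_w$, then $M\vDash\pos\Phi_u$ iff $w\le u$;
\item $W$ satisfies the sentence attached to the root.
\end{enumerate}
\end{defn}

\begin{lem}[{\cite[lemma 9]{StC}}]\label{lem:labeling}
If every finite frame has a labeling over $W$, then the formulas valid at $W$ are exactly those of $\mathsf{S4}$.
\end{lem}
\begin{proof}
Given a Kripke model on $F$, substitute for each variable $p$ the disjunction of those $\Phi_w$ for which $p$ holds at $w$. By induction, a formula holds at $w$ iff its instance holds in any given $M\sqsupseteq W$ satisfying $\Phi_w$. Now apply theorem \ref{thm:fmp}.
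\end{proof}

Our labelings use two kinds of control statements. The first comes from \cite{Yaar}, and appears in \cite{HLi} under the name \emph{dial}. Note that all $M\sqsupseteq W$ have the same rational numbers.

\begin{defn}
An \emph{$n$-switch} over $W$ is a list of $n$ sentences such that in every $M\sqsupseteq W$ exactly one is true and all are possible. The index of the true one is the \emph{value} of the switch in $M$.

Let $\Lo(q)$ and $\Hi(q)$ be formulas in one rational variable. A rational is \emph{live} in $M$ if it satisfies neither. We say that $M$ is \emph{set to} $[a,b]$ if $\Lo^M=\{q\mid q<a\}$ and $\Hi^M=\{q\mid q>b\}$. The pair of formulas is a \emph{vise} over $W$ if the following hold for all $M\sqsupseteq W$:
\begin{enumerate}
\item[(V1)] $\Lo^M$ is closed downwards, $\Hi^M$ is closed upwards, and they are disjoint;
\item[(V2)] if $M\sqsubseteq N$, then $\Lo^M\con\Lo^N$ and $\Hi^M\con\Hi^N$;
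\item[(V3)] $W$ is set to $[0,1]$;
\item[(V4)] if $a<b$ are live in $M$, then some $N\sqsupseteq M$ is set to $[a,b]$.
\end{enumerate}
The vise is \emph{open} in $M$ if at least two rationals are live, and \emph{shut} otherwise. An $n$-switch \emph{respects} the vise if it can always be given any value without changing $\Lo$ or $\Hi$.
\end{defn}

Once a vise is shut it is of no further use. This is the situation of the ``almost'' $n$-switch in \cite{Yaar}, and as there we will move to a maximal cluster when it happens. We must also decide to which one, and for this we use the position at which the vise has shut.

Positions are read with the help of Cantor sets, in the spirit of McKinsey and Tarski \cite{MT}. Fix $n>1$. Given a nondegenerate closed interval $J$ with rational endpoints, perform the middle-thirds construction in $J$. The closures of the removed intervals are the \emph{children} of $J$, and a child removed at step $t$ has \emph{colour} $t\bmod n$. The children are pairwise disjoint and lie in the interior of $J$.

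\begin{lem}\label{lem:children}
If $a<b$ are in $J$ and $[a,b]$ is not contained in a child of $J$, then $[a,b]$ contains children of $J$ of every colour.
\end{lem}
\begin{proof}
The interval $(a,b)$ contains a point $x$ of the Cantor set, since otherwise it would lie in a single removed interval. For all large $t$, the interval containing $x$ which remains after $t$ steps is contained in $(a,b)$. So is the child removed from it at step $t+1$.
\end{proof}

\begin{thm}\label{thm:labeling}
Suppose that over $W$ there is a vise, and for every $n>1$ an $n$-switch respecting it. Then every finite frame has a labeling over $W$, so the formulas valid at $W$ are exactly those of $\mathsf{S4}$.
\end{thm}
\begin{proof}
Let $F$ be a finite frame and let $n>|F|$. Assign a cluster $c(s)$ to each $s\in n^{\le n}$ as follows. Let $c(\emp)$ be the cluster of the root. If $c(s)$ is maximal, put $c(s^\frown i)=c(s)$ for all $i<n$. Otherwise let $c(s^\frown i)$, $i<n$, list all the clusters strictly above $c(s)$, with repetitions. Then $c$ is monotone, and $c(s)$ is maximal whenever $s$ has length $n$. Fix also a surjection of $n$ onto each cluster, so that the one for $c(\emp)$ sends the value of the $n$-switch in $W$ to the root.

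Say that $M\sqsupseteq W$ is \emph{inside} a rational interval $[d,e]$ if all $q<d$ are in $\Lo^M$ and all $q>e$ are in $\Hi^M$. This passes to extensions, and implies that all live rationals lie in $[d,e]$. By (V1), no model is inside two disjoint closed intervals. So there is a unique longest chain
\[
[0,1]=J_0\supseteq J_1\supseteq\dots\supseteq J_l,\qquad l\le n,
\]
in which each interval is a child of the previous one and $M$ is inside all of them. Let $s(M)$ be the sequence of colours of $J_1,\dots,J_l$, extended by zeros to length $n$ if the vise is shut in $M$. The \emph{label} of $M$ is the point of $c(s(M))$ given by the value of the $n$-switch. Since $n$ is fixed, ``the label is $w$'' is a sentence $\Phi_w$. Conditions (1) and (3) of a labeling are clear, and we check the two directions of (2).

\subsubsection*{Labels can only go up}
Let $M\sqsubseteq N$. The chain of $N$ extends that of $M$, so if the vise is open in $M$, then $s(N)$ extends $s(M)$. Suppose that it is shut in $M$, and hence in $N$. We claim that if $N$ is inside $[d,e]$, then so is $M$. If some $q<d$ were not in $\Lo^M$, then no rational in $[q,d)$ would be in $\Lo^M$. None of them is in $\Hi^M$ either, since they are all in $\Lo^N$. So they would all be live in $M$, which is impossible. The argument above $e$ is symmetric. Thus $s(N)=s(M)$. In both cases $c(s(M))\le c(s(N))$.

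\subsubsection*{Every higher label is possible}
Let $M$ have label $w$, and let $w\le u$. Since the $n$-switch respects the vise, it suffices to reach the cluster of $u$. So assume that this cluster is strictly above $c(s(M))$. Then $s(M)$ has length less than $n$. Hence the vise is open, $l<n$, and the cluster of $u$ is $c(s(M)^\frown i)$ for some $i$.

There are live $a<b$ such that $[a,b]$ lies in no child of $J_l$. Indeed, take any two live rationals. If both lie in a child $[d,e]$, then, as $M$ is not inside $[d,e]$, there is $q<d$ outside $\Lo^M$ or $q>e$ outside $\Hi^M$. This $q$ is live by (V1), and we pair it with one of the two. By lemma \ref{lem:children}, $[a,b]$ contains a child $J$ of $J_l$ of colour $i$. The endpoints of $J$ are live, so some $N\sqsupseteq M$ is set to $J$. The vise is open in $N$, and $N$ is inside $J$ but inside no child of $J$. Therefore $s(N)=s(M)^\frown i$.
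\end{proof}

The proof does not assume that $\Lo^M$ and $\Hi^M$ are sets of $M$, and it uses no induction in $M$ for formulas with class quantifiers. It is therefore valid for arbitrary models of $\GBc$.

\section{Odometers}\label{sec:odometers}

In this section we work in $\GBc$. We will often use two consequences of Replacement. A class function on the ordinals has arbitrarily large closure points of any prescribed infinite regular cofinality. A class function from an unbounded class into a set is constant on an unbounded class.

For $v=(v_0,v_1)\in\mathbb R^2$ let $\norm v=|v_0|+|v_1|$. If $v\ne0$ has nonnegative coordinates, its \emph{slope} is $\slo(v)=v_1/\norm v\in[0,1]$. For two such vectors,
\begin{equation}\label{eq:slope}
|\slo(u)-\slo(v)|\le 2\norm{u-v}/\norm v .
\end{equation}
For $k\ge1$, call $v$ \emph{$k$-close} to a real $r$ if $\norm v\ge k$ and $|\slo(v)-r|\le1/k$. The set of \emph{directions} of $A\con\omega\times\omega$ is
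\[
\dir(A)=\{r\in[0,1]\mid\text{for every $k\ge1$ some $v\in A$ is $k$-close to $r$}\}.
\]
It is closed, and it is nonempty iff $A$ is infinite. By (\ref{eq:slope}), it is unchanged if the points of $A$ are moved by a bounded amount.

\begin{defn}
An \emph{odometer} is a class function assigning to ordinals $\xi\le\delta$ a vector $\rho_\delta(\xi)\in\omega\times\omega$, with $\rho_\delta(\delta)=0$, such that:
\begin{enumerate}
\item[(O1)] if $\beta\le\delta$ is a limit ordinal, then for all sufficiently large $\xi<\beta$,
\[
\norm{\rho_\delta(\xi)-\rho_\delta(\beta)-\rho_\beta(\xi)}\le1;
\]
\item[(O2)] for every unbounded class $X$ there is $\delta$ such that $\rho_\delta[X\cap\delta]$ is infinite.
\end{enumerate}
\end{defn}

In our application $\rho_\delta(\xi)$ will be the total weight of a walk from $\delta$ down to $\xi$. For the rest of the section fix an odometer $\rho$.

\begin{lem}\label{lem:coherent}
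If $\gamma<\delta$, then $\rho_\delta-\rho_\gamma$ is bounded on $[0,\gamma]$.
\end{lem}
\begin{proof}
We show by induction on $\beta\le\gamma$ that it is bounded on $[0,\beta]$. Only limit $\beta$ need attention. There (O1) shows that on a final segment of $\beta$ the difference stays within $2$ of $\rho_\delta(\beta)-\rho_\gamma(\beta)$.
\end{proof}

So for a set $x$ of ordinals we may put $\dir(x)=\dir(\rho_\delta[x])$, using any $\delta\ge\sup x$. For a class $X$ of ordinals let $\dir(X)=\bigcup_\delta\dir(X\cap\delta)$. This is an increasing union of subsets of $[0,1]$, so by Replacement
\begin{equation}\label{eq:stable}
\dir(X)=\dir(\rho_\delta[X\cap\delta])\quad\text{for all sufficiently large }\delta.
\end{equation}
Thus $\dir(X)$ is closed, and by (O2) it is nonempty when $X$ is unbounded.

The next lemma is the reason that the directions common to all unbounded classes form an interval. Its proof concatenates walks, a device familiar from the theory of strong colourings \cite{Todorcevic,Rinot}.

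\begin{lem}\label{lem:convex}
For any unbounded classes $X_0,X_1$ there is an unbounded class $Z$ such that the convex hull of $\dir(Z)$ is contained in $\dir(X_0)\cap\dir(X_1)$.
\end{lem}
\begin{proof}
By recursion on $\delta$ define a set $T(\delta)$ of sequences $\langle i,v_1,\dots,v_n\rangle$, where $i<2$, $n\ge0$ and $v_j\in\omega\times\omega$:
\begin{itemize}
\item $\langle i\rangle\in T(\delta)$ iff $\delta\in X_i$;
\item $t^\frown v\in T(\delta)$ iff $\delta$ is a limit ordinal and cofinally many $\beta<\delta$ satisfy $t\in T(\beta)$ and $\rho_\delta(\beta)=v$.
\end{itemize}
By (O1) and induction on $n\ge1$, if $\langle i,v_1,\dots,v_n\rangle\in T(\delta)$, then
\begin{equation}\label{eq:sum}
\norm{\rho_\delta(\xi)-(v_1+\dots+v_n)}\le n-1\quad\text{for cofinally many }\xi\in X_i\cap\delta,
\end{equation}
where ``cofinally'' refers to $\delta$.

The values of $T$ are subsets of a fixed countable set. For each such subset $S$ let $Z_S=\{\beta\mid T(\beta)=S\}$. Using (\ref{eq:stable}), choose $\delta\in\acc(X_0)\cap\acc(X_1)$ of uncountable cofinality, above all the bounded classes $Z_S$, such that
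\[
\dir(Z_S\smallsetminus\gamma)=\dir(Z_S\cap[\gamma,\delta))\quad\text{for all $S$ and all }\gamma<\delta.
\]
Now let $S=T(\delta)$. Since $\delta\in Z_S$, the class $Z_S$ is unbounded. Since $\cf(\delta)>\omega$, there is $\gamma<\delta$ such that every member of $B=\rho_\delta[Z_S\cap[\gamma,\delta)]$ is attained at points of $Z_S$ cofinal in $\delta$. Put $Z=Z_S\smallsetminus\gamma$, so that $\dir(Z)=\dir(B)$.

By the definition of $T(\delta)$, if $t\in S$ and $u\in B$, then $t^\frown u\in S$. Fix $i<2$. Again because $\cf(\delta)>\omega$, there is $v$ with $\langle i,v\rangle\in S$. So (\ref{eq:sum}) gives the following: for any $u_1,\dots,u_n\in B$, the set $\rho_\delta[X_i\cap\delta]$ has a member within distance $n$ of $v+u_1+\dots+u_n$.

Suppose that $r'\le r\le r''$ with $r',r''\in\dir(B)$, and let $0<\varepsilon<1/2$. Take $u',u''\in B$ of norm at least $1/\varepsilon$ whose slopes are within $\varepsilon$ of $r'$ and $r''$. The slope of $z=k'u'+k''u''$ is the average of these two slopes with weights $k'\norm{u'}$ and $k''\norm{u''}$. So we can choose positive integers $k',k''$ with $|\slo(z)-r|\le2\varepsilon$. For each $m$ there is $y_m\in\rho_\delta[X_i\cap\delta]$ with
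\[
\norm{y_m-v-mz}\le m(k'+k'')\le\varepsilon\norm{mz}.
\]
For large $m$ we get $\norm{y_m-mz}\le2\varepsilon\norm{mz}$. Hence $\norm{y_m}\to\infty$, and by (\ref{eq:slope}) eventually $|\slo(y_m)-r|\le6\varepsilon$. As $\varepsilon$ was arbitrary, $r\in\dir(X_i)$.
\end{proof}

\subsection{Narrowing the directions by class forcing}

Fix rationals $a<b$, and assume throughout this subsection that
\begin{equation}\label{eq:hyp}
[a,b]\con\dir(X)\quad\text{for every unbounded class }X.
\end{equation}
Let $\Lambda\con\mathbb R^2$ consist of $0$ and the vectors with nonnegative coordinates and slope in $[a,b]$. This cone is closed under addition.

\begin{defn}
The conditions of $\p_{a,b}$ are the sets $x$ of ordinals such that $\rho_\delta[x]$ lies within a bounded distance of $\Lambda$, for $\delta\ge\sup x$. They are ordered by end-extension.
\end{defn}

By lemma \ref{lem:coherent} the choice of $\delta$ is immaterial. Finite sets, subsets of conditions and finite unions of conditions are conditions. An infinite union need not be a condition, because the bounds may grow. The following lemma lets us keep the bound equal to zero, as measured from a single $\delta$ chosen in advance.

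\begin{lem}\label{lem:blocks}
Let $\mathcal B$ be a class of pairs $(y,\xi)\in\p_{a,b}\times\Ord$ in which $\min(y\cup\{\xi\})$ takes arbitrarily large values. Then every sufficiently large $\delta$ has the following property. For all $r\in(a,b)$ and $k\ge1$ there is $(y,\xi)\in\mathcal B$ such that $y\cup\{\xi\}$ is bounded in $\delta$, $\rho_\delta[y]\con\Lambda$, and $\rho_\delta(\xi)$ is $k$-close to $r$.
\end{lem}
\begin{proof}
For $m<\omega$, let $X_m$ be the class of limit ordinals $\beta$ such that for every $\gamma<\beta$ there is $(y,\xi)\in\mathcal B$ with $y\cup\{\xi\}\con(\gamma,\beta)$, with $\rho_\beta[y]$ within distance $m$ of $\Lambda$, and with $\norm{\rho_\beta(\xi)}\le m$. There are unboundedly many $\beta$ of uncountable cofinality such that each interval $(\gamma,\beta)$ contains $y\cup\{\xi\}$ for some $(y,\xi)\in\mathcal B$. For such a $\beta$, each $\gamma$ is served by some $m$, and by uncountable cofinality one $m$ serves all $\gamma$. Hence some $X_m$ is unbounded.

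By (\ref{eq:hyp}) and (\ref{eq:stable}), $[a,b]\con\dir(\rho_\delta[X_m\cap\delta])$ for all large $\delta$. Fix such a $\delta$, and let $r$ and $k$ be given. Since $a<r<b$, we can choose $\beta\in X_m\cap\delta$ for which $u=\rho_\delta(\beta)$ is so long, and has slope so near $r$, that every vector within distance $m+1$ of $u$ lies in $\Lambda$ and is $k$-close to $r$. Take $\gamma<\beta$ such that the inequality of (O1) holds on $(\gamma,\beta)$, and take $(y,\xi)$ as in the definition of $X_m$.

For $\zeta\in y$, the vector $\rho_\delta(\zeta)$ is within $1$ of $u+\rho_\beta(\zeta)$. It is thus the sum of a member of $\Lambda$ and a vector within $m+1$ of $u$, and so it belongs to $\Lambda$. Likewise $\rho_\delta(\xi)$ is within $m+1$ of $u$, so it is $k$-close to $r$.
\end{proof}

Write $\theta(\mathcal B)$ for the least ordinal beyond which all $\delta$ have this property. It is first-order definable from $\mathcal B$ and $\rho$, uniformly.

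\begin{lem}\label{lem:distributive}
$\p_{a,b}$ is distributive.
\end{lem}
\begin{proof}
Let $\langle D_i\mid i<\mu\rangle$ be a sequence of dense open classes, with $\mu$ an infinite cardinal, and let $p$ be a condition. For a condition $q$ and $i<\mu$, let $\mathcal B_{q,i}$ consist of the pairs $(y,\min y)$ such that $y\ne\emp$ lies above $q$ and $q\cup y\in D_i$. Lemma \ref{lem:blocks} applies to this class, since for any large $\gamma$ we can extend $q\cup\{\gamma\}$ into $D_i$. By Power Set and Replacement there is $\delta>\sup p$ with $\cf(\delta)>\mu$ such that $\theta(\mathcal B_{q,i})<\delta$ whenever $i<\mu$ and $q$ is bounded in $\delta$.

We construct a descending sequence $\langle q_i\mid i\le\mu\rangle$ of conditions bounded in $\delta$, with $q_0=p$ and $\rho_\delta[q_i\smallsetminus p]\con\Lambda$. Given $q_i$, let $q_{i+1}=q_i\cup y$, where $y$ is supplied by lemma \ref{lem:blocks} for $\mathcal B_{q_i,i}$. At a limit stage take the union. It is bounded in $\delta$, and its image under $\rho_\delta$ is contained in $\rho_\delta[p]\cup\Lambda$, so it is a condition. Only subsets of $\delta$ are chosen, so choice for sets suffices. Finally $q_\mu$ extends $p$ and belongs to every $D_i$.
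\end{proof}

\begin{prop}\label{prop:narrow}
Let $G$ be generic for $\p_{a,b}$. In the extension, $\bigcup G$ is an unbounded class with $\dir(\bigcup G)\con[a,b]$, and every unbounded class $X$ satisfies $[a,b]\con\dir(X)$.
\end{prop}
\begin{proof}
The class $\bigcup G$ is unbounded by density. Its proper initial segments are conditions, so their directions lie in $[a,b]$.

Suppose that $p$ forces the class name $\dot X$ to be unbounded. For $q\le p$, let $\mathcal B_q$ consist of the pairs $(y,\xi)$ such that $y$ is a condition lying above $q$ and $q\cup y\Vdash\xi\in\dot X$. Again lemma \ref{lem:blocks} applies. Choose $\delta>\sup p$ of uncountable cofinality such that $\theta(\mathcal B_q)<\delta$ for all $q\le p$ bounded in $\delta$. List as $(r_i,k_i)$, $i<\omega$, all the pairs of a rational in $(a,b)$ and a positive integer.

As in the previous proof, we obtain conditions $p=q_0\ge q_1\ge\cdots$ bounded in $\delta$ and ordinals $\xi_i<\delta$, such that $\rho_\delta[q_i\smallsetminus p]\con\Lambda$, $q_{i+1}\Vdash\xi_i\in\dot X$, and $\rho_\delta(\xi_i)$ is $k_i$-close to $r_i$. Then $\bigcup_iq_i$ is a condition. It forces $\dot X$ to contain the set $\{\xi_i\mid i<\omega\}$, whose directions include $[a,b]$. The same argument works below any extension of $p$, so $p\Vdash[a,b]\con\dir(\dot X)$.
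\end{proof}

\section{Control statements for class forcing}\label{sec:control}

To apply theorem \ref{thm:labeling} we need an odometer which has the same definition in all outer models of the ground model, remains an odometer in all of them, and initially has all directions. We first construct it, and then derive the vise and the $n$-switches.

\subsection{The ground model}\label{sec:ground}

If $\ZFC$ is consistent, then there is a countable model of
\[
\ZFC+V{=}L+\text{``no $L_\delta$ satisfies $\ZFC$''}.
\]
Indeed, a model of $\ZFC+V{=}L$ either satisfies the last statement, or has a least level which it regards as a model of $\ZFC$, and that level will do. Let $W$ be such a model together with its definable classes. Then $W\vDash\GBC$. If there is a transitive model of $\ZFC$, we may use the minimal one.

We work in $W$ until further notice. Let $K$ be the closed unbounded class of uncountable limit cardinals. We will define the odometer on $K$, and transfer it to $\Ord$ by the increasing enumeration of $K$, under which the limit ordinals correspond to $\acc(K)$. For $\delta\in\acc(K)$ let $\mathcal A_\delta$ be the countable family of cofinal subsets of $K\cap\delta$ which are definable over $L_\delta$ without parameters.

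The next lemma is a weak form of Jensen's square principle \cite{Jensen}. In $W$ his construction reduces to its simplest case, and we give the argument in full.

\begin{lem}\label{lem:square}
There are a sequence $\langle C_\delta\mid\delta\in\acc(K)\rangle$ and a class $E\con\acc(K)$, both definable without parameters, such that:
\begin{enumerate}
\item $C_\delta\con K$ is closed and unbounded in $\delta$, and $\otp(C_\delta)<\delta$;
\item if $\delta\in E$, then $\otp(C_\delta)=\omega$;
\item if $\gamma\in\acc(C_\delta)$, then $\gamma,\delta\notin E$, and $C_\gamma$ agrees with $C_\delta$ on a final segment of $\gamma$;
\item for every unbounded $X\con K$ definable without parameters, there is $\delta\in E$ with $X\cap\delta\in\mathcal A_\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\langle a_i\mid i\in\Ord\rangle$ enumerate $L$ in its canonical order, so that $L_\mu=\{a_i\mid i<\mu\}$ for every infinite cardinal $\mu$. Build formulas with $\neg,\land,\exists$, and recursively list those beginning with a quantifier as $\exists y\,\fii_n(y,\vec x)$, $n<\omega$, so that subformulas come first. For $\delta\in K$ and $i<\delta$, let $f^\delta_n(i)$ be the least $j$ with $L_\delta\vDash\fii_n(a_j,a_i)$, if $a_i$ is a tuple of the right length and such a $j<\delta$ exists. Otherwise let $f^\delta_n(i)=0$.

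If every $f^\delta_n$ were bounded in $\delta$ on every $\beta<\delta$, then $L_\delta$ would satisfy Collection. As $\delta$ is an uncountable limit cardinal, it would satisfy $\ZFC$. So there is a least $n=n(\delta)$ such that $f^\delta_n[\beta]$ is cofinal in $\delta$ for some $\beta<\delta$. Let $\beta(\delta)$ be the least such $\beta$. Let $D_\delta$ be the set of $\gamma\in K$ with $\beta(\delta)<\gamma<\delta$ such that:
\begin{enumerate}
\item[(a)] $\sup f^\delta_m[\alpha]<\gamma$ for all $m<n$ and $\alpha<\gamma$;
\item[(b)] $f^\delta_n[j]$ is a cofinal subset of $\gamma$ for some $j<\beta(\delta)$.
\end{enumerate}
Both conditions pass to limits below $\delta$, so $D_\delta$ is closed in $\delta$. By (b), $\otp(D_\delta)\le\beta(\delta)$. Suppose that $\delta\in\acc(K)$ has uncountable cofinality. Then (a) holds on a club, because the maps $\alpha\mapsto\sup f^\delta_m[\alpha]$ are monotone maps from $\delta$ to $\delta$. Also (b) holds at every limit point of the cofinal set $\{\sup f^\delta_n[j]\mid j<\beta(\delta)\}$. So in this case $D_\delta$ is unbounded in $\delta$.

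Let $\gamma\in D_\delta$, and let $j$ be least as in (b). By (a) and the Tarski--Vaught argument, the formulas $\fii_m$ with $m\le n$ are absolute between $L_\gamma$ and $L_\delta$. Hence $f^\gamma_m=f^\delta_m{\restriction}\gamma$ for $m<n$, and $f^\gamma_n{\restriction}j=f^\delta_n{\restriction}j$. Since $j<\gamma$, it follows that $n(\gamma)=n$ and $\beta(\gamma)=j$. For an ordinal below $\gamma$, any witness to (b) is less than $j$. Therefore $D_\gamma$ and $D_\delta$ agree on the interval $(\beta(\delta),\gamma)$.

Let $E$ be the class of $\delta\in\acc(K)$ in which $D_\delta$ is bounded. Such a $\delta$ has cofinality $\omega$, and we let $C_\delta$ be the $L$-least cofinal subset of $K\cap\delta$ of type $\omega$. For the other $\delta\in\acc(K)$ put $C_\delta=D_\delta$. Then (1)--(3) hold.

For (4), take a standard number $N$ so large that all the existential subformulas of the definition of $X$, and of the sentence ``$X$ is unbounded'', have index below $N$. For $m<N$ define $f_m$ as above, using truth in $L$. Let $\delta$ be the least member of $K$ such that $\sup f_m[\alpha]<\delta$ for all $m<N$ and $\alpha<\delta$. By the Tarski--Vaught argument, $X\cap\delta$ is cofinal in $\delta$ and is defined over $L_\delta$ by the definition of $X$. So $\delta\in\acc(K)$ and $X\cap\delta\in\mathcal A_\delta$. Moreover $f^\delta_m=f_m{\restriction}\delta$ for $m<N$, whence $n(\delta)\ge N$. By (a), any member of $D_\delta$ would contradict the minimality of $\delta$. Thus $D_\delta=\emp$ and $\delta\in E$.
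\end{proof}

If $\delta$ is the successor of $\gamma$ in $K$, put $C_\delta=\{\gamma\}$. For $\xi\le\delta$ in $K$, Todorcevic's \emph{walk} \cite{Todorcevic} from $\delta$ to $\xi$ is the finite sequence
\[
\delta=\delta_0>\delta_1>\dots>\delta_l=\xi,\qquad\delta_{i+1}=\min(C_{\delta_i}\smallsetminus\xi).
\]
We will give each possible step, from $\eta$ to $\gamma\in C_\eta$, a nonzero \emph{weight} $w(\eta,\gamma)\in\omega\times\omega$, and define
\[
\rho_\delta(\xi)=\sum_{i<l}w(\delta_i,\delta_{i+1}).
\]

The weights $w(\eta,\cdot)$ are defined by recursion on $\eta$. If $\eta\notin E$, they all equal $(1,0)$. If $\eta\in E$, consider in turn the countably many triples $(A,r,k)$ with $A\in\mathcal A_\eta$, $r\in[0,1]$ rational and $k\ge1$. For each triple pick $\xi\in A$ such that the step to $\gamma=\min(C_\eta\smallsetminus\xi)$ has no weight yet. This is possible since $A$ is cofinal in $\eta$ and only finitely many weights have been assigned. Choose $w(\eta,\gamma)\ne0$ so that
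\[
\rho_\eta(\xi)=w(\eta,\gamma)+\rho_\gamma(\xi)
\]
is $k$-close to $r$. Give the remaining steps weight $(1,0)$. We always make the $L$-least choice, so $\rho$ is definable without parameters, and
\begin{equation}\label{eq:guess}
\dir(\rho_\eta[A])=[0,1]\quad\text{for all $\eta\in E$ and }A\in\mathcal A_\eta.
\end{equation}

We now leave $W$. In any outer model of $W$, the symbols $K$, $E$, $C_\delta$ and $\rho$ refer to the above definitions relativized to $L$, so they keep their meaning.

\begin{prop}\label{prop:odometer}
In every outer model of $W$, $\rho$ is an odometer. In $W$ itself, $\dir(X)=[0,1]$ for every unbounded class $X$.
\end{prop}
\begin{proof}
For (O1), the case $\beta=\delta$ is trivial. Let $\beta\in\acc(K)$ be below $\delta$, let $\delta_0>\dots>\delta_l$ be the walk from $\delta$ to $\beta$, and put $\eta=\delta_{l-1}$. For $i<l-1$ the closed set $C_{\delta_i}$ omits $\beta$, so $C_{\delta_i}\cap\beta$ is bounded in $\beta$. Hence for all large $\xi<\beta$ the walk from $\delta$ to $\xi$ begins with $\delta_0,\dots,\delta_{l-1}$.

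If $C_\eta\cap\beta$ is also bounded in $\beta$, then for large $\xi$ the walk continues to $\beta$, and $\rho_\delta(\xi)=\rho_\delta(\beta)+\rho_\beta(\xi)$. Otherwise $\beta\in\acc(C_\eta)$. By lemma \ref{lem:square}(3), all steps from $\eta$ or $\beta$ have weight $(1,0)$, and for large $\xi$ the walks to $\xi$ from $\eta$ and from $\beta$ have the same second point. So $\rho_\eta(\xi)=\rho_\beta(\xi)$, and
\[
\rho_\delta(\xi)=\rho_\delta(\beta)-(1,0)+\rho_\beta(\xi).
\]

For (O2), work in the outer model, and suppose that $X\con K$ is unbounded and all the sets $\rho_\delta[X\cap\delta]$ are finite. For $\delta\in\acc(X)$, let $m(\delta)$ be the largest value which $\norm{\rho_\delta(\xi)}$ takes on a cofinal set of $\xi\in X\cap\delta$. Let $S_m=\{\delta\in\acc(X)\mid m(\delta)=m\}$. Choose a cardinal $\delta\in\acc(X)$ above all the bounded $S_m$, such that $|S_m\cap\delta|=\delta$ for all the unbounded $S_m$. For $m=m(\delta)$ the class $S_m$ is unbounded. As $\otp(C_\delta)<\delta$, cofinally many $\beta<\delta$ lie in $S_m\smallsetminus C_\delta$. The walk from $\delta$ to such a $\beta$ has at least two steps, so $\norm{\rho_\delta(\beta)}\ge2$. By (O1), there are $\xi\in X$ cofinal in $\beta$ with $\norm{\rho_\delta(\xi)}\ge m+1$. Thus $m(\delta)\ge m+1$, a contradiction.

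Finally, suppose that in $W$ some unbounded $X\con K$ has $\dir(X)\ne[0,1]$. Replacing the parameter in its definition by the $L$-least one for which the same formula defines such a class, we may assume that $X$ is definable without parameters. This contradicts lemma \ref{lem:square}(4) and (\ref{eq:guess}).
\end{proof}

\subsection{The vise}

From now on we regard $\rho$ as defined on $\Ord$. Consider the formulas
\begin{align*}
\Lo(q)&=\text{``some unbounded class $X$ has $\dir(X)\con(q,\infty)$''},\\
\Hi(q)&=\text{``some unbounded class $X$ has $\dir(X)\con(-\infty,q)$''}.
\end{align*}

\begin{prop}\label{prop:vise}
Conditions \textup{(V1)--(V3)} hold in every multiverse containing $W$. Moreover, if $M$ is an outer model of $W$, then:
\begin{enumerate}
\item a rational is live in $M$ iff it belongs to $\dir(X)$ for every unbounded class $X$ of $M$;
\item if $a<b$ are live in $M$, then $\p_{a,b}$ is distributive in $M$, and every generic extension of $M$ by it is set to $[a,b]$.
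\end{enumerate}
\end{prop}
\begin{proof}
By lemma \ref{lem:convex}, any two unbounded classes have a direction in common. So $\Lo$ and $\Hi$ are disjoint, and (V1) follows. The statement $\dir(X)\con(q,\infty)$ says that for each $\delta$ there is $k\ge1$ such that only finitely many members of $\rho_\delta[X\cap\delta]$ have slope below $q+1/k$. This is absolute to outer models, as is the corresponding statement for $\Hi$, and we get (V2). Proposition \ref{prop:odometer} gives (V3).

A rational which lies in every $\dir(X)$ is clearly live. If $q\notin\dir(X)$, then lemma \ref{lem:convex} gives an unbounded $Z$ such that $q$ is outside the convex hull of $\dir(Z)$. Then $Z$ witnesses $\Lo(q)$ or $\Hi(q)$. This proves (1). If $a<b$ are live, then so are all rationals between them. Since the sets $\dir(X)$ are closed, (\ref{eq:hyp}) holds in $M$. Now (2) follows from lemma \ref{lem:distributive} and proposition \ref{prop:narrow}.
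\end{proof}

\subsection{The $n$-switches}

Write $2^{\aleph_0}=\aleph_{\lambda+k}$, where $\lambda$ is zero or a limit and $k<\omega$. For $j<n$, let $\sigma_j$ be the sentence saying that $k\equiv j\pmod n$. Exactly one of these sentences holds in any model.

\begin{prop}\label{prop:switch}
Over any outer model $M$ of $W$, each $\sigma_j$ can be forced by a set forcing, and set forcing changes neither $\Lo$ nor $\Hi$.
\end{prop}
\begin{proof}
For $t<n$, Hausdorff's formula gives $\aleph_{\lambda+k+t}^{\aleph_0}=\aleph_{\lambda+k+t}$. Adding this many Cohen reals makes the continuum $\aleph_{\lambda+k+t}$, so every residue can be obtained.

Let $g$ be generic for a set forcing, and let $X=\dot X^g$ be an unbounded class of $M[g]$. It is the union of the classes $X_p=\{\xi\mid p\Vdash\xi\in\dot X\}$ for $p\in g$. One of these is unbounded. It is a class of $M$, and $\dir(X_p)\con\dir(X)$. So if $X$ witnesses $\Lo(q)$ or $\Hi(q)$ in $M[g]$, then $X_p$ witnesses the same in $M$.
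\end{proof}

Combining propositions \ref{prop:vise} and \ref{prop:switch} with theorem \ref{thm:labeling}, we obtain:

\begin{thm}\label{thm:general}
Consider a multiverse containing $W$. Suppose that for every $M\sqsupseteq W$, and every set forcing or distributive class forcing of $M$, some generic extension $N$ of $M$ by that forcing satisfies $M\sqsubseteq N$. Then the formulas valid at $W$ are exactly those of $\mathsf{S4}$.
\end{thm}

\begin{thm}\label{thm:main}
If $\ZFC$ is consistent, then the $\GBC$-provable principles of class forcing are exactly $\mathsf{S4}$. The formulas valid at every countable model of $\GBC$, when $\nec$ means ``in every outer model satisfying $\GBC$'', are also exactly $\mathsf{S4}$.
\end{thm}
\begin{proof}
In both multiverses $\mathsf{S4}$ is valid everywhere, and by theorem \ref{thm:general} nothing more is valid at $W$.
\end{proof}

If $\ZFC$ has a transitive model, the same proof gives $\mathsf{S4}$ for both modalities when only countable transitive models are considered.

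\section{Generalizations and open questions}

\subsection{Kelley--Morse set theory}

The model $W$ has no outer model satisfying $\KM$, since $\KM$ proves that some $L_\delta$ satisfies $\ZFC$. However, the minimality of $W$ served only to produce the sequences $C_\delta$ and $\mathcal A_\delta$, and they can be obtained from Jensen's theorems instead.

\begin{thm}\label{thm:KM}
If $\ZFC$ is consistent with an inaccessible cardinal, then the $\KM$-provable principles of class forcing are exactly $\mathsf{S4}$.
\end{thm}
\begin{proof}
Work in a countable model of $\ZFC+V{=}L$ in which $\kappa$ is the least inaccessible. By Jensen's global square theorem (\cite{Jensen}; see \cite[chapter VI]{Devlin}), there are a stationary $E'\con\kappa$ of ordinals of cofinality $\omega$, and clubs $C'_\delta\con\delta$ for the singular limit ordinals $\delta<\kappa$, such that $\otp(C'_\delta)<\delta$, and every $\gamma\in\acc(C'_\delta)$ is singular, lies outside $E'$, and satisfies $C'_\gamma=C'_\delta\cap\gamma$. There is also a sequence $\langle A_\delta\mid\delta\in E'\rangle$ such that for every $X\con\kappa$, the equality $X\cap\delta=A_\delta$ holds stationarily often. The canonical constructions of these objects at $\delta$ take place in $L_{|\delta|^+}$, so they are definable over $L_\kappa$ without parameters.

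Let $K$ be the set of uncountable limit cardinals below $\kappa$. They are all singular. Let $E$ consist of those $\delta\in\acc(K)$ for which $\delta\in E'$ or $K\cap\acc(C'_\delta)$ is bounded in $\delta$. For $\delta\in E$ let $C_\delta$ be the $L$-least cofinal subset of $K\cap\delta$ of type $\omega$, and for the other $\delta\in\acc(K)$ let $C_\delta=K\cap\acc(C'_\delta)$. Clauses (1)--(3) of lemma \ref{lem:square} hold. Put $\mathcal A_\delta=\{A_\delta\}$ if $\delta\in E'$ and $A_\delta$ is a cofinal subset of $K\cap\delta$, and $\mathcal A_\delta=\emp$ otherwise. Then clause (4) holds for all unbounded $X\con K$.

Let $W'$ be $L_\kappa$ with all its subsets as classes, a model of $\KM$. Defining $\rho$ from these data as before, we get proposition \ref{prop:odometer} for $W'$, and hence theorem \ref{thm:general} for $W'$. Since tame forcing preserves $\KM$ \cite{Antos}, the result follows.
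\end{proof}

\subsection{Definable classes}

We now return to models of $\ZFC$, each equipped with just its definable classes. For two such models, $N$ is an outer model of $M$ iff $M$ is a definable inner model of $N$. Let $\sqsubseteq$ be either this relation, or the transitive closure of its restriction to the pairs in which the sets of $N$ are those of a class forcing extension of $M$.

The language natural to these two multiverses is the \emph{first-order modal language} of \cite{HLi}. It has no class variables, but allows $\nec$ and $\pos$ in forming formulas, free variables keeping their values in the extension. To adapt our proof we must make the generic classes definable without disturbing the vise. Let
\[
X^*=\{\alpha\mid 2^{\aleph_{2\alpha+1}}>\aleph_{2\alpha+2}\}.
\]

\begin{lem}\label{lem:coding}
Let $M\vDash\GBc$ be an outer model of $W$, and let $X$ be a class of ordinals of $M$. There is a class forcing extension of $M$ with the same $\Lo$ and $\Hi$, in which $X^*=X$ and the class of sets of $M$ is first-order definable.
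\end{lem}
\begin{proof}
We first show that a countably closed tame forcing changes neither $\Lo$ nor $\Hi$. By (V1) and (V2) it is enough to see that a live rational $r$ stays live. Let $p$ force that $\dot Y$ is unbounded. For $q\le p$, the class $Y_q$ of ordinals forced into $\dot Y$ by some extension of $q$ is unbounded. Choose $\delta$ with $p\in V_\delta$ such that for all $q\le p$ in $V_\delta$ we have $\dir(Y_q)=\dir(Y_q\cap\delta)$, and each member of $Y_q\cap\delta$ is forced into $\dot Y$ by an extension of $q$ in $V_\delta$. Since $r\in\dir(Y_q)$ for every $q\le p$, we can find $p\ge q_1\ge q_2\ge\cdots$ in $V_\delta$ and $\xi_k<\delta$ such that $q_k\Vdash\xi_k\in\dot Y$ and $\rho_\delta(\xi_k)$ is $k$-close to $r$. A lower bound forces $r\in\dir(\dot Y)$, as required.

Now use three standard countably closed tame forcings (see \cite[chapter 2]{Friedman}). First add a class $A\con\Ord$ by initial segments. This adds no sets, and by density every set of ordinals is coded in an interval of $A$, so the sets of $M$ are those of $L[A]$. Next force $\mathrm{GCH}$, by the Easton support iteration adding a Cohen subset to each successor cardinal. Finally, let
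\[
B=\{2\alpha\mid\alpha\in X\}\cup\{2\alpha+1\mid\alpha\in A\},
\]
and use Easton's forcing to make $2^{\aleph_{\beta+1}}$ equal to $\aleph_{\beta+3}$ for $\beta\in B$ and to $\aleph_{\beta+2}$ otherwise. In the resulting model $X^*=X$, and $A$ and $L[A]$ are definable.
\end{proof}

\begin{thm}\label{thm:definable}
In each of these two multiverses, the formulas which hold at $W$ under all substitutions of first-order modal sentences are exactly those of $\mathsf{S4}$.
\end{thm}
\begin{proof}
Conditions (V1)--(V3) hold by proposition \ref{prop:vise}. For (V4), let $G$ be generic for $\p_{a,b}$ over $M$, apply lemma \ref{lem:coding} to $\bigcup G$, and keep only the definable classes of the result. We obtain $N\sqsupseteq M$. Discarding classes cannot enlarge $\Lo$ or $\Hi$, and $\bigcup G$ is retained, so $N$ is set to $[a,b]$. The $n$-switches are still available and respect the vise, since a model is definable in its set forcing extensions by the theorem of Laver and Woodin \cite{Laver}. So theorem \ref{thm:labeling} provides labelings. Their sentences use class quantifiers only to say that the model is inside a given interval, or that the vise is open. It remains to express these two statements.

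Let $\psi^-(d)$ say that $X^*$ is unbounded and $\dir(X^*)\con(-\infty,d)$. Define $\psi^+(d)$ in the same way with $(d,\infty)$. These formulas are first-order. We claim that for $M\sqsupseteq W$,
\[
M\vDash\pos\psi^-(d)\quad\text{iff}\quad\text{some rational $q<d$ is not in }\Lo^M.
\]
If $\psi^-(d)$ holds in $N\sqsupseteq M$, then some $q<d$ is in $\Hi^N$, because $\dir(X^*)$ is closed. This $q$ is not in $\Lo^M$. Conversely, let $q\notin\Lo^M$ and $q<q'<d$. If $q'\in\Hi^M$, apply lemma \ref{lem:coding} to a witness. Otherwise $q$ and $q'$ are live, and the model constructed above for $[q,q']$ satisfies $\psi^-(d)$. This proves the claim, and the symmetric claim holds for $\psi^+$.

Consequently $M$ is inside $[d,e]$ iff it satisfies $\neg\pos\psi^-(d)\land\neg\pos\psi^+(e)$, and the vise is open iff $\pos\psi^-(d)\land\pos\psi^+(d)$ holds for some rational $d$.
\end{proof}

Our counterexamples use either class quantifiers or modal operators. For set forcing the modal operators can be eliminated, but we know no such elimination for class forcing, and our results leave the following open.

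\begin{que}
Which principles of class forcing are valid if only non-modal first-order sentences may be substituted?
\end{que}

The order types in lemma \ref{lem:square}(1) are what keeps (O2) true in all outer models, and they require a closed unbounded class of singular ordinals in $L$.

\begin{que}
Is there a model of $\GBC$ in which $\Ord$ is Mahlo and the valid principles of class forcing are exactly $\mathsf{S4}$?
\end{que}

Finally, the vise is operated without adding sets, while our $n$-switches add reals.

\begin{que}
What is the modal logic of class forcing that adds no sets?
\end{que}

\end{document}
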